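\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ep}{\varepsilon}
\newcommand{\clip}[1]{\left[#1\right]_0^1}

\begin{document}
\title{An asymptotically sharp Simes inequality at every level\\ for correlated two-sided Gaussian tests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Simes test is the local test behind Hommel's procedure and behind widely used simultaneous bounds on false discoveries. For two-sided Gaussian tests, it is conjectured to have level $\alpha$ under every correlation matrix. The best available dimension-free bound is $e\alpha$. We obtain the conjectured constant asymptotically, at every fixed level. If the critical values are capped at a constant $\kappa$, the size is at most $\{1+o(1)\}\alpha$ as $\kappa\to0$, uniformly over the level, the number $n$ of tests, and the correlation matrix. The same bound holds for the ordinary Simes test whenever the second largest eigenvalue is $o(n)$. Singular matrices, near-duplicate tests, long-range dependence and one arbitrarily strong factor are all allowed. Both statements are false for one-sided tests.
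\end{abstract}

\section{Introduction}

Large studies test many hypotheses at once, and the test statistics are rarely independent. Neighboring genetic variants can be near copies of each other, brain images are smooth, and a hidden factor can affect every measurement. The correlations have both signs and are usually unknown. We would like error guarantees that do not require modeling them.

The closure principle \citep{marcus} reduces this problem to one about a single test. If the local test for the set of true nulls has level $\alpha$, then its closure controls the family-wise error rate. It also gives simultaneous confidence bounds on the number of false discoveries in every subset \citep{gs}. For monotone symmetric local tests, the FACT algorithm of \citet{fact} computes the closure efficiently. That paper identifies probability inequalities for dependent $p$-values as a major missing ingredient. Its genetic data analysis has to assume the Simes inequality on heuristic grounds.

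The central case is that of two-sided tests of Gaussian means. Here it is a long-standing question whether the test of \citet{simes} is valid under every correlation matrix. The standard positive dependence conditions do not hold in general. At $\alpha=0.05$, the best available bound that holds for all dimensions and correlations is $0.136$ \citep{wei}.

In this paper we show that the conjectured bound holds asymptotically at every fixed level, such as $0.05$. Our main result has no assumption on the correlations, and concerns all crossings of the Simes boundary below a small constant. As a consequence, the ordinary Simes test can exceed its level by a non-vanishing amount only if the correlation matrix has at least two eigenvalues proportional to the dimension. We do not prove the exact finite-sample conjecture, which remains open.

\section{The Simes inequality under Gaussian dependence}

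Let $X\sim\mathcal N(0,\Sigma)$, where $\Sigma=(\rho_{jl})$ is any $n\times n$ correlation matrix, possibly singular. Denote its eigenvalues by $\lambda_1\ge\lambda_2\ge\cdots$, with $\lambda_2=0$ if $n=1$. For a standard normal $Z$, let $Q(x)=\Pr(|Z|\ge x)$. The two-sided $p$-values are $p_j=Q(|X_j|)$. The Simes test rejects if $p_{(k)}\le k\alpha/n$ for some $k$. The \emph{capped Simes test} uses the critical values $\min(k\alpha/n,\kappa)$ instead.

Our main result bounds the size of the capped test. All proofs are in Appendix~\ref{proofs}.

\begin{theorem}[Simes inequality under arbitrary correlation]\label{main}
For every $\ep>0$ there is $\kappa=\kappa(\ep)>0$ such that, for all $n$, all correlation matrices $\Sigma$ and all $\alpha\in(0,1)$,
$$\Pr\{p_{(k)}\le\min(k\alpha/n,\kappa)\text{ for some }k\}\le(1+\ep)\alpha.$$
\end{theorem}

The cap does not depend on $n$. Thus a fixed positive fraction of the Simes critical values, starting from the Bonferroni value $\alpha/n$, is left unchanged. Our second result removes the cap.

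\begin{theorem}[The ordinary Simes test]\label{full}
For every $\ep>0$ there is $\eta=\eta(\ep)>0$ such that, for all $n$, $\Sigma$ and $\alpha\in(0,1)$ with $\alpha\lambda_2\le\eta n$,
$$\Pr\{p_{(k)}\le k\alpha/n\text{ for some }k\}\le(1+\ep)\alpha.$$
In particular, at any fixed level, the size is at most $\alpha+o(1)$ whenever $\lambda_2=o(n)$.
\end{theorem}

The constant one cannot be improved in either theorem. Under independence the Simes test has size exactly $\alpha$, and a fixed cap changes the size by $o(1)$ as $n\to\infty$. There is no condition on the largest eigenvalue, on the smallest eigenvalue, or on any individual correlation.

One might suspect that the small $p$-values simply behave like independent clusters under these conditions. They do not. Correlations as small as $1/\log n$ change their limiting joint law, and the theorems depend on the direction of this change. For one-sided tests it can go the wrong way.

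\begin{proposition}[Failure for one-sided tests]\label{one}
For every $\alpha\in(0,1)$ there is $\gamma>0$ with the following property. For all $\kappa,\eta>0$ there are $n$ and $\Sigma$ with $\lambda_1\le\eta n$ such that the capped Simes test, applied to the $p$-values $1-\Phi(X_j)$, has size at least $\alpha+\gamma$.
\end{proposition}

\subsection{Consequences for closed testing}

Now let $X\sim\mathcal N(\mu,\Sigma)$, and test $H_j:\mu_j=0$. For a set $S$ of hypotheses, let $\bar V(S)$ be the size of the largest subset of $S$ whose intersection null is not rejected by closed testing. Say that closed testing makes an error if some $S$ contains more than $\bar V(S)$ true nulls. This includes the event that a true $H_j$ is rejected.

\begin{corollary}[Error control]\label{ct}
Fix $\ep>0$, and let $\mu$ be arbitrary.
\begin{enumerate}
\item With capped Simes local tests at nominal level $\alpha/(1+\ep)$ and cap $\kappa(\ep)$, the error probability is at most $\alpha$, for every $n$ and $\Sigma$.
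\item With ordinary Simes local tests at level $\alpha$, the error probability is at most $(1+\ep)\alpha$ if $\alpha\lambda_2\le\eta(\ep)n_0$, where $n_0$ is the number of true nulls.
\end{enumerate}
\end{corollary}

The capped tests are monotone and symmetric, so FACT computes the individual rejections of their closure. The second part covers the procedure of \citet{hommel} and all the Simes-based simultaneous bounds of \citet{gs}.

\subsection{Some related work}

\citet{sarkar} proved the Simes inequality under multivariate total positivity, and \citet{by} proved it under positive regression dependence. For absolute values of Gaussian variables, these conditions restrict the correlation matrix. \citet{ch} studied conditions under which large test statistics behave asymptotically as if they were independent.

The closest works are \citet{zhang} and \citet{wei}. Zhang proves the exact inequality in each fixed dimension at sufficiently small levels, and for three tests near level $0.05$. At fixed levels and for large $n$, he proves it when each statistic is correlated with a bounded or slowly growing number of others, or for independent blocks of size of order $\log\log n$. His conclusions are exact and ours are asymptotic, but we allow, for example, blocks of any size $o(n)$.

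Wei proves the bound $e\alpha$ for all $n$ and $\Sigma$, through a maximal inequality for a convex version of the exceedance count. Our Lemma~\ref{maxl} is an adaptation of his argument. The factor $e$ is the cost of dominating the count by his convex statistic pointwise. We avoid this cost by making a comparison in expectation instead.

\citet{dob26} and \citet{lei} showed that the Benjamini--Hochberg procedure can fail to control the false discovery rate for two-sided Gaussian tests. Their examples use false nulls. The validity of closed testing depends only on the true nulls.

\section{Constructing a convex comparison rule}\label{idea}

Why should two-sided tests be well behaved? By the theorem of \citet{anderson}, conditioning on a larger $|X_j|$ makes every symmetric convex event less likely. This would play the role of positive dependence if the Simes acceptance region were convex, which it is not. Our task is to replace it by a mixture of convex sets without losing a constant factor.

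Let $w_j=\alpha/n$. For $J\subset\{1,\ldots,n\}$ and a function $g$, define
$$\Lambda_J(x)=\sum_{j\in J}w_j\frac{1\{|X_j|\ge x\}}{Q(x)},\qquad T_J[g]=\sum_{j\in J}w_j\,g(|X_j|).$$
We omit $J$ when it is the full set. A Simes rejection implies $\Lambda(x)\ge1$ for some threshold $x$. The convex analogue of $\Lambda(x)$ is $T[c_x]$, where
$$c_x(u)=(u-x)_+/m(x),\qquad m(x)=\E(|Z|-x)_+.$$
Both theorems follow from the next inequality. Its proof uses only that the $w_j$ are positive and sum to $\alpha$.

\begin{proposition}[Main inequality]\label{key}
There is an absolute constant $C$, and for each $\ep\in(0,1/100)$ a number $z_0(\ep)$, such that the following holds for all $n$, $\Sigma$, $\alpha$ and $z\ge z_0(\ep)$. Let $B=\{\Lambda(x)\ge1\text{ for some }x\ge2z\}$. Let $\Gamma_0$ be a finite, nonnegative, even convex function of $X$ with $\E\Gamma_0\le1/\ep$, and put $W_0=(1-\Gamma_0)_+$. Then
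$$\E(W_01_B)\le\E(W_0T[c_z])+C\ep\alpha.$$
\end{proposition}

The proof gives each coordinate a deterministic threshold $\zeta_j$, beyond which conditioning on $|X_j|$ almost forces a strong rejection. We split the thresholds into narrow cells. A crossing in a cell is then due to two groups of coordinates: those whose $\zeta_j$ is in the cell, and those whose $\zeta_j$ is well above it.

The contribution of the second group is bounded, up to a small error, by a single convex statistic $a$. The first group can be highly irregular. However, a one-cell-at-a-time replacement in the style of Lindeberg lets us substitute $\{1-b/(1-a)\}_+$ for the indicator of no crossing, where $b$ is convex. This function has convex superlevel sets. Anderson's theorem then makes the product over the cells telescope.

\appendix

\section{Examples of correlation structures}

The largest eigenvalue is at most the largest absolute row sum. Hence $\lambda_2=o(n)$ in each of the following cases.
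\begin{enumerate}
\item {\bf Local dependence.} Each statistic is correlated with $o(n)$ others, in an arbitrary way. This includes block models of linkage disequilibrium with singular blocks. It also includes all pairwise comparisons of a growing number of independent means with known, unequal variances.
\item {\bf Stationary fields.} The statistics are the values at any $n$ distinct sites of a fixed stationary Gaussian field on a lattice, whose covariance tends to zero at any rate.
\item {\bf One strong factor.} We have $\Sigma=vv^\top+\Sigma'$, where the loadings $v$ are arbitrary and $\|\Sigma'\|=o(n)$.
\end{enumerate}

\section{Addressing possible concerns}
\begin{enumerate}
\item Does the level have to be small?

No. The results hold uniformly over $\alpha\in(0,1)$. At a fixed level, interactions between different clusters of small $p$-values do not vanish, as Proposition~\ref{one} shows.

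\item Does the proof give a usable value of $\kappa$?

No. It selects a resolution from about $\ep^{-3}$ rapidly decreasing candidates, so the resulting $\kappa$ and $\eta$ are extremely small. The theorems justify the Simes test asymptotically. They do not certify its size numerically for a given data set.
\end{enumerate}

\section{Proofs}\label{proofs}

\subsection{Notation and Gaussian inequalities}

We write $\lesssim$ and $\asymp$ for bounds up to absolute constants, and $\lesssim_\ep$ if the constant may depend on $\ep$. Let $\clip{u}=\min(1,u_+)$, and let $\phi$ be the standard normal density. For $x\ge1$ and $u\ge0$, the usual bounds on Mills' ratio give
\begin{equation}\label{mills}
\begin{gathered}
Q(x)\asymp\phi(x)/x,\qquad m(x)\asymp Q(x)/x,\\
e^{-2(x+u)u}\le \frac{Q(x+u)}{Q(x)}\le e^{-xu},\qquad \frac{m(x+u)}{m(x)}\le e^{-xu}.
\end{gathered}
\end{equation}
Define the finite, even convex function $\Gamma=\sup_{x\ge0}T[c_x]$. For $x\ge2$, \eqref{mills} gives
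\begin{equation}\label{dom}
1\{u\ge x\}/Q(x)\lesssim c_{x-1/x}(u),\qquad\text{hence}\qquad\Lambda(x)\lesssim\Gamma.
\end{equation}

Let $\rho^j$ be the $j$th column of $\Sigma$. The residual $\xi^j=X-X_j\rho^j$ is independent of $X_j$. We call $X^j(r)=\xi^j+r\rho^j$ the \emph{$j$th line}. For a function $f$ of $X$, let $\partial_jf$ be the derivative of $r\mapsto f(X^j(r))$, and write $\E_j\int_If\,dr$ for $\E\int_If(X^j(r))\,dr$. If $f$ is even and $I\subset[0,\infty)$, then
\begin{equation}\label{line}
\E_j\int_If\,dr=\E\left[f(X)\frac{1\{|X_j|\in I\}}{2\phi(X_j)}\right].
\end{equation}

We use two classical results.
\begin{itemize}
\item If $\xi$ is a centered Gaussian vector, $v$ is a vector and $A$ is a symmetric convex Borel set, then $\Pr(\xi+rv\in A)$ is nonincreasing in $r\ge0$ \citep{anderson}.
\item If $P$ is a standard Gaussian measure, $A,A'$ are closed convex sets of positive measure and $0<\tau<1$, then $\Phi^{-1}P\{\tau A+(1-\tau)A'\}\ge\tau\Phi^{-1}P(A)+(1-\tau)\Phi^{-1}P(A')$ \citep{ehrhard}.
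\end{itemize}

A \emph{score} is a function $g\ge0$ on $[0,\infty)$ with $\E g(|Z|)=1$. Write $g\preceq\bar g$ if the law with density $2g\phi$ is stochastically smaller than that with density $2\bar g\phi$. This holds if $\bar g/g$ is nondecreasing. In particular, $c_x\preceq c_y$ for $x\le y$.

Call $f$ \emph{central} if it is a mixture of indicators of symmetric convex sets. Products of central functions are central. Conditioning on $|X_j|$ and using Anderson's theorem gives
\begin{equation}\label{and}
\E(fT_J[\bar g])\le\E(fT_J[g])\qquad\text{if $f$ is central and $g\preceq\bar g$.}
\end{equation}

\begin{lemma}[Maximal inequality]\label{maxl}
For a symmetric convex set $A$, numbers $z_j\ge0$ and $t>0$,
$$t\Pr\Big\{X\in A,\ \sup_{x\ge0}\sum_jw_jc_{x\vee z_j}(|X_j|)>t\Big\}\le\sum_jw_j\Pr\{X^j(z_j)\in A\}.$$
In particular, $\Pr\{\Gamma(\xi^j)>t\}\le\Pr(\Gamma>t)\le\alpha/t$.
\end{lemma}

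\begin{proof}
By continuity it suffices to consider finitely many values of $x$. Let $M_1,M_2,\ldots$ be the corresponding sums, in increasing order of $x$. The events $A_s=\{X\in A,\ M_1,\ldots,M_s\le t\}$ are symmetric and convex in $X$. We have
$$t\Pr(A_{s-1}\setminus A_s)\le\E(M_s;A_{s-1})-\E(M_s;A_s).$$
For $s\ge2$, \eqref{and} gives $\E(M_s;A_{s-1})\le\E(M_{s-1};A_{s-1})$. So the sum over $s$ is at most $\E(M_1;A_0)$. The score of coordinate $j$ vanishes below $z_j$, and Anderson's theorem gives the claim. For the last statement take $A=\mathbb R^n$ and $z_j=0$. The comparison with $\xi^j$ is Anderson's theorem again.
\end{proof}

\subsection{A threshold for each coordinate}

Fix $\ep\in(0,1/100)$. Put $K=1/\ep$, $\K=\{\Gamma\le2K\}$ and $\chi=\clip{2-\Gamma/K}$. Define
$$\zeta_j=\inf\big\{r\ge0:\Pr\{X^j(r)\in\K\}\le\ep^2\big\}.$$
This probability is nonincreasing in $r$. It exceeds $\ep^2$ near zero, by Lemma~\ref{maxl} and the continuity of $\Gamma$, and it vanishes for large $r$. Thus $0<\zeta_j<\infty$.

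We measure slopes along the $j$th line by $\sigma_j=\sigma_j^++\sigma_j^-$, where
$$\sigma_j^\pm(r)=\sup_{y\ge0}\frac1{m(y)}\sum_lw_l|\rho_{jl}|\,1\{\pm\,\mathrm{sign}(\rho_{jl})X^j_l(r)\ge y\}.$$
The derivatives $\partial_jT_J[c_y]$ and $\partial_j\Gamma$ lie in $[-\sigma_j^-,\sigma_j^+]$ almost everywhere. A coordinate counted in $\sigma_j^+$ grows in absolute value at speed $|\rho_{jl}|$ as $r$ increases. One counted in $\sigma_j^-$ does so as $r$ decreases. Hence, for $r''<r<r'$,
\begin{equation}\label{slope}
\sigma_j^+(r)\le\frac{\Gamma(X^j(r'))}{r'-r},\qquad\sigma_j^-(r)\le\frac{\Gamma(X^j(r''))}{r-r''}.
\end{equation}

\begin{lemma}[Slopes]\label{slopes}
Let $\delta\in(0,1]$, $\zeta_j'=e^{-\delta/2}\zeta_j$ and $Y_j=\max_\pm\Gamma(X^j(\pm\zeta_j'))$.
\begin{enumerate}
\item[(a)] There are $C',\beta>0$, depending only on $\ep$ and $\delta$, with $\Pr(Y_j>t)\le C't^{-\beta}$ for all $t>0$.
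\item[(b)] If $0\le r\le e^{-3\delta/4}\zeta_j$, then $\zeta_j'-r\ge\delta\zeta_j/10$ and $\sigma_j(r)\le20Y_j/(\delta\zeta_j)$.
\item[(c)] On every line, for every interval $I$ and $M\ge0$, $\int_I1_\K\min(M,\sigma_j)\,dr\lesssim K\log(1+M|I|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\tau=e^{-\delta/4}$ and $t\ge2K$. Write $\xi^j$ as a linear image of a standard Gaussian vector, and view $A_r=\{\Gamma(X^j(r))\le t\}$ as a set of values of that vector. By convexity, $A_{\zeta_j'}\supset\tau A_{\tau\zeta_j}+(1-\tau)A_0$. The two sets on the right have probabilities at least $\ep^2$ and $1-1/t$. Ehrhard's inequality gives
$$\Pr\{\Gamma(X^j(\zeta_j'))>t\}\le1-\Phi\{\tau\Phi^{-1}(\ep^2)+(1-\tau)\Phi^{-1}(1-1/t)\},$$
which decays like a power of $t$. The same holds at $-\zeta_j'$ by symmetry.

(b) The first claim follows from $e^{-3/4}(e^{\delta/4}-1)\ge\delta/10$. Then use \eqref{slope} with $r'=\zeta_j'$ and $r''=-\zeta_j'$.

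(c) The line meets $\K$, if at all, in a compact interval. By \eqref{slope}, $\sigma_j\le4K/u$ at a point of this interval at distance $u$ from its nearest endpoint. So the integral is at most $2\int_0^{|I|}\min(M,4K/u)\,du$.
\end{proof}

\subsection{Cells}

Take $\delta\in(0,1]$, $0<\Delta\le\delta/100$, $z\ge1/\Delta$ and $x_0\in[2ze^{-\Delta},2z]$. They will be chosen in Section~\ref{final}. Until then, $o(1)$ denotes a bound that depends only on $\ep,\delta,\Delta,z$, and that tends to zero if first $z\to\infty$ and then $\Delta\to0$, with $\ep,\delta$ fixed. Put
$$x_k=x_0e^{k\Delta},\qquad I_k=[x_{k-3},x_{k+2}],\qquad e_k=\exp(-\Delta x_k^2/4),$$
$$J_k=\{j:x_k\le\zeta_j<x_{k+1}\},\qquad L_k=\{j:\zeta_j\ge e^\delta x_k\}.$$
The cells are $[x_k,x_{k+1})$. We let $k$ run from $0$ to an index $k_*$ with $x_{k_*}>\max_j\zeta_j$. Note that $x_{-3}\ge z$, $|I_k|\asymp\Delta x_k$ and $\sum_kx_k^2e_k=o(1)$. No point lies in more than six of the $I_k$. If $j\in L_k$, then Lemma~\ref{slopes}(b) applies throughout $I_k$.

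With $I_k^+=[x_{k-3}-1/x_k,x_{k+2}]$, integration over $y\in[u-1/x_k,u]$ and \eqref{mills} give
\begin{equation}\label{dens}
\frac{1\{u\in I_k\}}{\phi(u)}\lesssim\int_{I_k^+}\frac{1\{u\ge y\}}{Q(y)}\,dy.
\end{equation}

\paragraph{Scores of a cell.} Let $g_{k,0}$ be the average of $c_y$ over $y\in[x_{k-3},x_{k-2}]$. Let $h=\ep/x_k$, and let $y_s=x_k+(s-1)h$, $s=1,\ldots,d$, be the grid points in the cell. For $s\ge1$, let $g_{k,s}(u)$ be the score proportional to $\clip{(u-y_s+h)/h}$. Its normalizing constant lies between $Q(y_s)$ and $Q(y_s-h)$. Thus \eqref{mills} gives, for every $J$,
\begin{gather}
\Lambda_J(x)\le e^{8\ep}T_J[g_{k,s}]\qquad(s\ge1,\ y_s\le x\le y_s+h),\label{grid}\\
T_J[g_{k,s}]\lesssim\Gamma,\qquad(\partial_jT_J[g_{k,s}])_\pm\lesssim_\ep\sigma_j^\pm\qquad(s\ge0).\label{lip}
\end{gather}
The two even convex statistics of Section~\ref{idea} are
$$a_k=T_{L_k}[g_{k,0}],\qquad b_k=T_{J_k}[g_{k,0}].$$

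\paragraph{Truncated scores.} Let $\tilde g_{k,0}$ be the score proportional to $g_{k,0}1\{u\le x_{k-1}\}$. For $s\ge1$, let $\tilde g_{k,s}$ be the score proportional to $g_{k,s}1\{u\le x_{k+2}\}$. These are supported in $I_k$, and $\tilde g_{k,0}\preceq\tilde g_{k,1}\preceq\cdots\preceq\tilde g_{k,d}$. Indeed, the first two have ordered supports, and each later ratio is nondecreasing.

By \eqref{mills} and \eqref{dom}, the discarded part of $g_{k,s}$ is $\lesssim e_kc_y$ for a suitable $y$. Take $y=(x_{k-2}+x_{k-1})/2$ if $s=0$, and $y=x_{k+2}-1/x_{k+2}$ otherwise. Therefore $|g_{k,s}-\tilde g_{k,s}|\lesssim e_k(g_{k,s}+c_y)$ for large $z$, and
\begin{equation}\label{trunc}
\big|T_J[g_{k,s}]-T_J[\tilde g_{k,s}]\big|\lesssim e_k\Gamma,\qquad\E\big|T_J[g_{k,s}]-T_J[\tilde g_{k,s}]\big|\lesssim e_k\alpha.
\end{equation}

\begin{lemma}[Integration along lines]\label{ibp}
If $f_1,\ldots,f_d$ are bounded, even and locally Lipschitz, then
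$$\E\sum_{s=1}^df_s\big(T_J[\tilde g_{k,s}]-T_J[\tilde g_{k,s-1}]\big)\le\sum_{j\in J}w_j\,\E_j\int_{I_k}\max_s(\partial_jf_s)_+\,dr.$$
\end{lemma}

\begin{proof}
Let $G_s(r)=\int_r^\infty2\tilde g_{k,s}\phi$. By evenness and integration by parts on the $j$th line, coordinate $j$ contributes
$$w_j\,\E_j\int_{I_k}\sum_s(\partial_jf_s)(G_s-G_{s-1})\,dr.$$
The differences $G_s-G_{s-1}$ are nonnegative and sum to at most one.
\end{proof}

\subsection{Coordinates with later thresholds are regular}

The number of cells is not bounded in terms of $\ep$, $\delta$ and $\Delta$. It is therefore important that the next two estimates hold for all cells together.

\begin{lemma}[Regularity]\label{reg}
$\Pr\{\Gamma\le K,\ T_{L_k}[g_{k,s}]>a_k+\ep\text{ for some }k,s\}\le o(1)\,\alpha$.
\end{lemma}

\begin{proof}
Fix $k$. Write $T_s=T_{L_k}[g_{k,s}]$ and $\tilde T_s=T_{L_k}[\tilde g_{k,s}]$. Let $V_s=\max_{0\le i\le s}\chi(T_i-T_0)$ and $V=V_d$, so that $0\le V\lesssim\Gamma1_\K$. Whenever $V_s>V_{s-1}$ we have $V_s=\chi(T_s-T_0)$. Hence
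$$\tfrac34V^4\le\sum_{s=1}^d\chi(T_s-T_0)(V_s^3-V_{s-1}^3).$$
By \eqref{trunc}, replacing $T_s-T_0$ by $\tilde T_s-\tilde T_0$ here changes the expectation by $\lesssim e_k\E(\Gamma^41_\K)\lesssim_\ep e_k\alpha$, using Lemma~\ref{maxl}. After summation by parts, the new sum is
$$\sum_{s=1}^df_s(\tilde T_s-\tilde T_{s-1}),\qquad f_s=\chi(V^3-V_{s-1}^3).$$
By \eqref{lip}, $|\partial_jf_s|\lesssim_\ep V^2\sigma_j$. Lemma~\ref{ibp} gives
\begin{equation}\label{v4}
\E V^4\lesssim_\ep e_k\alpha+\sum_{j\in L_k}w_j\,\E_j\int_{I_k}V^2\sigma_j\,dr.
\end{equation}
For $\gamma>0$, we have both $V^2\sigma_j\le\gamma V^4/|I_k|+|I_k|\sigma_j^2/\gamma$ and $V^2\sigma_j\lesssim K^2\sigma_j1_\K$. Thus
$$V^2\sigma_j\le\gamma V^4/|I_k|+C_{\gamma,\ep}1_\K\,\sigma_j\min(1,|I_k|\sigma_j).$$
By \eqref{line}, \eqref{dens} and \eqref{dom},
$$\sum_jw_j\,\E_j\int_{I_k}V^4\,dr\lesssim|I_k|\,\E(V^4\Gamma)\lesssim K|I_k|\,\E V^4.$$
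So for $\gamma$ small enough in terms of $\ep$, the $V^4$ term is absorbed into the left side of \eqref{v4}.

For $j\in L_k$, Lemma~\ref{slopes}(b) gives $|I_k|\sigma_j\lesssim\Delta Y_j/\delta$ on $I_k$. Now sum over $k$, and apply Lemma~\ref{slopes}(c) on $[0,e^{-3\delta/4}\zeta_j]$ with $M=20Y_j/(\delta\zeta_j)$. We obtain
$$\sum_k\E V^4\lesssim_\ep\alpha\sum_ke_k+\sum_jw_j\,\E\big\{\log(1+20Y_j/\delta)\min(1,\Delta Y_j/\delta)\big\}.$$
This is $o(1)\,\alpha$ by Lemma~\ref{slopes}(a). Markov's inequality finishes the proof.
\end{proof}

We also need $a_k$ to be stable along the lines of $J_k$, where Lemma~\ref{slopes}(b) is not available. The symmetry of $\Sigma$ lets us move the question to the lines of $L_k$.

\begin{lemma}[Reciprocity]\label{rec}
$\sum_k\sum_{j\in J_k}w_j\,\E_j\int_{I_k}1_\K|\partial_ja_k|\,dr\le o(1)\,\alpha$.
\end{lemma}

\begin{proof}
We have $|\partial_ja_k|\le\sum_{l\in L_k}w_l|\rho_{jl}|g_{k,0}'(|X_l|)$. Here $g_{k,0}'(u)$ is the average of $1\{u\ge y\}/m(y)$ over $y\in[x_{k-3},x_{k-2}]$. Call the pair $(j,l)$ \emph{fast} if $|\rho_{jl}|>\Delta^{-1/2}x_k^{-2}$.

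Since $\sum_lw_lg_{k,0}'(|X_l|)\lesssim x_k\Gamma$, the pairs that are not fast contribute $\lesssim K\Delta^{1/2}$ to each integral. For $u>x_{k-1}$ we have $g_{k,0}'(u)\lesssim x_ke_k/Q(x_{k-1})$. So the terms with $|X_l|>x_{k-1}$ contribute $\lesssim Kx_k^2e_k$. Both bounds are $o(1)$, and the weights of the $J_k$ sum to at most $\alpha$.

For $u\le x_{k-1}$, \eqref{mills} gives $g_{k,0}'(u)\lesssim1\{u\in I_k\}/\{\Delta\phi(u)\}$. By \eqref{line}, the remaining contribution of cell $k$ is
$$R_k\lesssim\frac1\Delta\,\E\Bigg[1_\K\sum_{l\in L_k}\ \sum_{j:(j,l)\text{ fast}}w_jw_l|\rho_{jl}|\frac{1\{|X_j|\in I_k\}}{\phi(X_j)}\frac{1\{|X_l|\in I_k\}}{\phi(X_l)}\Bigg].$$
Apply \eqref{dens} to $X_j$, and then \eqref{line} to the $l$th line. This gives
$$R_k\lesssim\sum_{l\in L_k}w_l\,\E_l\int_{I_k}1_\K\,\tilde\sigma_{l,k}\,dr,\qquad\tilde\sigma_{l,k}=\sup_{y\in I_k^+}\sum_{j:(j,l)\text{ fast}}w_j|\rho_{jl}|\frac{1\{|X_j|\ge y\}}{m(y)}\le\sigma_l.$$
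Consider a coordinate $j$ counted in this sum at $r\in I_k$. At one of the two points $\pm\zeta_l'$ of the line, its absolute value is at least $y+|\rho_{jl}|\delta\zeta_l/10$. Put $v=\delta/(20\Delta^{1/2}x_k)$. Since the pair is fast, that absolute value exceeds $y+v$ by at least $|\rho_{jl}|\delta\zeta_l/20$. The weighted sum of these excesses is at most $2Y_l\,m(y+v)$. As $y\ge x_k/2$, \eqref{mills} yields
$$\tilde\sigma_{l,k}\le\frac{40\,\theta Y_l}{\delta\zeta_l},\qquad\theta=\exp\{-\delta/(40\Delta^{1/2})\}.$$
By Lemma~\ref{slopes}(c), $\sum_kR_k\lesssim K\sum_lw_l\,\E\log(1+40\theta Y_l/\delta)$. This is $o(1)\,\alpha$ by Lemma~\ref{slopes}(a).
\end{proof}

\subsection{Replacing crossings by convex events}

Let $B'$ be the event that $a_k+T_{J_k}[g_{k,s}]\ge1-11\ep$ for some $k$ and some $s\ge1$. Put $\ell=1-12\ep$, and define
$$\psi(u)=\clip{\frac{\ell+\ep-u}\ep},\qquad q(t)=(1-t)\clip{\frac{1-t}\ep},$$
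$$D_k=\max(\ep,\ell-a_k),\qquad t_k=b_k/D_k,\qquad W=W_0\,\chi\,\psi\big(2\ep+\max_ka_k\big).$$
If $W>0$, then $D_k=\ell-a_k$ for all $k$. The function $q$ is nonincreasing and $2$-Lipschitz, vanishes on $[1,\infty)$, and satisfies $\{1-t/(1-\ep)\}_+\le q(t)\le e^{-t}$ for $t\ge0$.

\begin{lemma}[Replacement]\label{rep}
$\E(W_01_{B'})\le\E W_0-\E\{W\prod_kq(t_k)\}+o(1)\,\alpha$.
\end{lemma}

\begin{proof}
Order the pairs $(k,s)$ lexicographically. Let $N_{k,s}$ be the minimum of $\psi(a_l+T_{J_l}[g_{l,i}])$ over all $(l,i)\le(k,s)$ with $i\ge1$, the empty minimum being one. Define
$$\Theta_k=\E\Big\{WN_{k,0}\prod_{l\ge k}q(t_l)\Big\},\qquad0\le k\le k_*+1.$$
Since $N_{k_*+1,0}=0$ on $B'$, we have $\E(W_01_{B'})\le\E W_0-\Theta_{k_*+1}$. It remains to show that $\Theta_{k_*+1}\ge\Theta_0-o(1)\,\alpha$.

Fix $k$. Write $N_s=N_{k,s}$, $S_s=T_{J_k}[g_{k,s}]$, $\tilde S_s=T_{J_k}[\tilde g_{k,s}]$, and
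$$F=W\clip{\frac{1-t_k}\ep}\prod_{l>k}q(t_l).$$
Then $\Theta_{k+1}\ge\E(FN_d)$ and $\Theta_k=\E\{FN_0(1-t_k)\}$. If $F>0$ and $N_s<N_{s-1}$, then $S_s>D_k$. Therefore
$$F(N_0-N_d)\le\frac F{D_k}\sum_{s=1}^dS_s(N_{s-1}-N_s).$$
By \eqref{lip}, the right side vanishes unless $1\lesssim\Gamma\le2K$, an event of probability $\lesssim\alpha$. So by \eqref{trunc}, replacing $S_s$ by $\tilde S_s$ costs $\lesssim_\ep e_k\alpha$ in expectation. Summation by parts gives
$$\sum_{s=1}^d\tilde S_s(N_{s-1}-N_s)\le\tilde S_0N_0+\sum_{s=1}^d(\tilde S_s-\tilde S_{s-1})N_{s-1}.$$
Replacing $\tilde S_0$ by $S_0=t_kD_k$ costs $\lesssim_\ep e_k\alpha$ as well. Lemma~\ref{ibp} now yields
\begin{equation}\label{step}
\Theta_k-\Theta_{k+1}\le C_\ep e_k\alpha+\sum_{j\in J_k}w_j\,\E_j\int_{I_k}\max_s\{\partial_j(FN_{s-1}/D_k)\}_+\,dr.
\end{equation}

We claim that the integrand is
\begin{equation}\label{four}
\lesssim_\ep1_\K\Big\{|\partial_ja_k|+\sigma_j^-+(\partial_j\Gamma_0)_-+\sum_l(\partial_jb_l)_-\Big\}.
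\end{equation}
The factor $1/D_k$ gives the first term. The factors $W$ and $N_{s-1}$ are nonincreasing Lipschitz functions of $\Gamma_0$, of $\Gamma$, and of maxima of the statistics $a_l$ and $a_l+T_{J_l}[g_{l,i}]$. By \eqref{lip} they give the next two terms. For the factors involving the $t_l$, use
$$(\partial_jt_l)_-\le\{(\partial_jb_l)_-+t_l\sigma_j^-\}/\ep.$$
Only indices with $t_l\le1$ contribute. Their number does not matter, because $q(t)\le e^{-t}$ gives, with $u=\sum_{l>k}t_l$,
$$\sum_{l>k:\,t_l\le1}t_l\prod_{i>k,\,i\ne l}q(t_i)\le ue^{1-u}\le1.$$
This proves \eqref{four}.

Now sum \eqref{step} over $k$. Lemma~\ref{rec} handles the first term of \eqref{four}. For the second, \eqref{slope} gives $\sigma_j^-\le\Gamma(\xi^j)/x_{k-3}$ on $I_k$. By Lemma~\ref{slopes}(c), its integral is $\lesssim K\log\{1+6\Delta\Gamma(\xi^j)\}$, which has expectation $o(1)$ by Lemma~\ref{maxl}.

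Finally, a nonnegative convex $G$ satisfies $(\partial_jG)_-\le G(\xi^j)/r$, and $\E G(\xi^j)\le\E G(X)$ by Jensen's inequality. Since $\int_{I_k}dr/r=5\Delta$, the last two terms have expected integral at most $5\Delta(1/\ep+\alpha)$. The weights of the $J_k$ sum to at most $\alpha$, which finishes the proof.
\end{proof}

\begin{lemma}[Telescoping]\label{tel}
With $\omega=1-15\ep$,
$$\E\Big\{W\prod_kq(t_k)\Big\}\ge\E W_0-\E(W_0T[c_z])/\omega-\ep\alpha.$$
\end{lemma}

\begin{proof}
Let $A_k=\sum_{l>k}T_{J_l}[g_{k,0}]$, so that $A_k\ge a_k$. Let $\pi_k=\{1-b_k/(\omega-A_k)\}_+$ if $A_k<\omega$, and $\pi_k=0$ otherwise. For $0\le u<1$, the set
$$\{\pi_k>u\}=\{b_k+(1-u)A_k<(1-u)\omega\}$$
is symmetric and convex. Thus $P_k=W_0\prod_{l\le k}\pi_l$ is central, with $P_{-1}=W_0$.

Suppose all $\pi_k$ are positive. Then $\max_ka_k<\ell-2\ep$, so $W=W_0\chi$. Also $(1-\ep)D_k\ge\omega-A_k$, so $q(t_k)\ge\pi_k$. Since $\Pr(\chi<1)\le\ep\alpha$, the left side of the lemma is at least $\E P_{k_*}-\ep\alpha$.

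Put $A_{-1}=T[c_z]$. We have $\pi_k(\omega-A_k)\ge\omega-A_k-b_k$ and $c_z\preceq g_{0,0}\preceq g_{1,0}\preceq\cdots$. Hence \eqref{and} gives
$$\E\{P_k(\omega-A_k)\}\ge\E\{P_{k-1}(\omega-A_k-b_k)\}\ge\E\{P_{k-1}(\omega-A_{k-1})\}.$$
As $A_{k_*}=0$, we conclude that $\omega\,\E P_{k_*}\ge\E\{W_0(\omega-T[c_z])\}$.
\end{proof}

\subsection{Proof of Proposition \ref{key}}\label{final}

Start with $\delta_1=1$. Given $\delta_i$, choose $\Delta_i\le\delta_i/100$ so that the $o(1)$ terms in Lemmas~\ref{reg} and \ref{rep} are at most $\ep$ for $\delta=\delta_i$, $\Delta=\Delta_i$ and all large $z$. Set $\delta_{i+1}=\ep^3\Delta_i$. Do this for $i\le\lceil\ep^{-3}\rceil$, and take $z_0$ large enough for all these $i$. These choices depend only on $\ep$.

On $B$, let $\hat x$ be the smallest $x\ge2z$ with $\Lambda(x)\ge1$. It exists because $\Lambda$ is upper semicontinuous. Define the contribution of coordinate $j$ to this crossing, and its distance from it, by
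$$\nu_j=1_{B\cap\K}\,w_j\frac{1\{|X_j|\ge\hat x\}}{Q(\hat x)},\qquad r_j=|\log(\zeta_j/\hat x)|.$$
By \eqref{dom} and Lemma~\ref{maxl}, $\E\sum_j\nu_j\lesssim K\Pr(B)\lesssim\alpha/\ep$. We discard three types of coordinates.

\emph{Intermediate distances.} The intervals $(\delta_{i+1},\delta_i]$ are disjoint. So for some $i\le\lceil\ep^{-3}\rceil$,
$$\E\sum_j\nu_j1\{\delta_{i+1}<r_j\le\delta_i\}\lesssim\ep^2\alpha.$$
Fix this $i$, and let $\delta=\delta_i$ and $\Delta=\Delta_i$.

\emph{Small distances across a cell boundary.} Suppose $\log x_0$ is drawn uniformly from its allowed interval, independently of $X$. If $r_j\le\delta_{i+1}$, a cell boundary separates $\zeta_j$ from $\hat x$ with probability at most $\delta_{i+1}/\Delta=\ep^3$. We can therefore fix $x_0$ so that such coordinates have expected total contribution $\lesssim\ep^2\alpha$. By Markov's inequality, the first two types together contribute more than $\ep$ with probability $\lesssim\ep\alpha$.

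\emph{Earlier thresholds.} Put $z_j=e^{\delta/2}\zeta_j$. If $\zeta_j<e^{-\delta}\hat x$ and $z_0$ is large, then $z_j\le\hat x-1/\hat x$. By \eqref{dom}, these coordinates contribute $\lesssim1_\K\sup_x\sum_jw_jc_{x\vee z_j}(|X_j|)$. By the definition of $\zeta_j$, we have $\Pr\{X^j(z_j)\in\K\}\le\ep^2$. So by Lemma~\ref{maxl}, their contribution exceeds $\ep$ with probability $\lesssim\ep\alpha$.

Let $k$ be the cell containing $\hat x$. Every remaining coordinate belongs to $J_k$ or $L_k$. Thus on $B$, outside an event of probability $\lesssim\ep\alpha$, we have $\Gamma\le K$ and
$$\Lambda_{L_k}(\hat x)+\Lambda_{J_k}(\hat x)\ge1-2\ep.$$
By \eqref{grid}, $T_{L_k}[g_{k,s}]+T_{J_k}[g_{k,s}]\ge1-10\ep$ for some $s\ge1$. Lemma~\ref{reg} now shows that $\Pr(B\setminus B')\lesssim\ep\alpha$. Lemmas~\ref{rep} and \ref{tel} give
$$\E(W_01_{B'})\le\E(W_0T[c_z])/(1-15\ep)+2\ep\alpha.$$
Since $\E T[c_z]=\alpha$, the proposition follows.\qed

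\subsection{Proof of Theorem \ref{main}}

Apply Proposition~\ref{key} with $\Gamma_0=0$ and $z=z_0$, and let $\kappa=Q(2z_0)$. If $p_{(k)}\le\min(k\alpha/n,\kappa)$, then $x=Q^{-1}(p_{(k)})$ satisfies $x\ge2z_0$ and $\Lambda(x)\ge1$. So the size is at most $(1+C\ep)\alpha$. Rescaling $\ep$ finishes the proof.\qed

\subsection{Proof of Theorem \ref{full}}

If $\alpha\le\kappa(\ep)$, the cap is inactive and Theorem~\ref{main} applies. For larger $\alpha$, it suffices to prove an additive bound. We show that for every $\ep\in(0,1/100)$, the size is at most $\alpha+O(\ep)$ once $\lambda_2/n$ is small enough in terms of $\ep$.

Let $\hat x$ now be the smallest $x\ge0$ with $\Lambda(x)\ge1$, or $\infty$ if there is none. Among the values $z=2^iz_0(\ep)$ with $0\le i<\lceil1/\ep\rceil$, choose one with $\Pr(z<\hat x<2z)\le\ep$. Take $h>0$, depending only on $\ep$, so that $Q(y+h)\ge(1-\ep)Q\{(y-h)_+\}$ on $[0,z]$. For $y\in\{0,h,2h,\ldots\}\cap[0,z]$, let $g_y(u)$ be the score proportional to $\clip{(u-y+h)/h}$. Then $g_y\preceq c_z$, and $\hat x\le z$ implies $\max_yT[g_y]\ge1-\ep$.

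Let $U$ be the standardized first principal component of $X$. Then $X=vU+\xi$ for a vector $v$, where $\xi$ is independent of $U$ and its covariance has norm $\lambda_2$. The function $s_y(u)=\E(T[g_y]\mid U=u)$ is even, continuous and nondecreasing in $|u|$, since this holds for each summand. The squared norm of the gradient of $T[g_y]$ is $\lesssim_\ep1/n$. By the Gaussian Poincar\'e inequality,
$$\E\{T[g_y]-s_y(U)\}^2\lesssim_\ep\lambda_2/n.$$
So if $\lambda_2/n$ is small, then outside an event of probability $\ep$, the event $\hat x\le z$ implies $\max_ys_y(U)\ge1-2\ep$. The latter event has the form $\{|U|\ge u_0\}$, with $u_0\in[0,\infty]$. Moreover, a single $y$ satisfies $s_y(U)\ge1-2\ep$ throughout it.

Take $\Gamma_0=(|U|-u_0)_+/\ep$ in Proposition~\ref{key}. Since $\Pr(u_0\le|U|\le u_0+\ep)\le\ep$, we obtain
$$\E(W_01\{\hat x<\infty\})\le\E(W_0T[c_z])+O(\ep).$$
On the other hand, $1-W_0$ vanishes when $|U|<u_0$. By \eqref{and},
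$$(1-2\ep)\E(1-W_0)\le\E\{(1-W_0)T[g_y]\}\le\E\{(1-W_0)T[c_z]\}.$$
Adding the last two displays gives $\Pr(\hat x<\infty)\le\alpha+O(\ep)$.\qed

\subsection{Proof of Proposition \ref{one}}

Let $U$ and $E$ be independent standard normals. For an integer $L$, put $u_L=\Phi^{-1}(1-1/L)$ and
$$Y_{L,t}=tU/u_L+(1-t^2/u_L^2)^{1/2}E.$$
Given $U$, let $G_L$ be the distribution function of the one-sided $p$-value of $Y_{L,t}$. As $L\to\infty$, we have $G_L(v)\to v$ for $0\le v\le1$. Also $LG_L(v/L)\to ve^{tU-t^2/2}$ for $v>0$, by Mills' ratio.

Thus, given $U$, the $p$-values of $L$ conditionally independent copies, multiplied by $L$, converge to a Poisson process of rate $e^{tU-t^2/2}$. By the ballot theorem \citep{takacs}, a Poisson process of rate $\theta$ has its $k$th point below $k$ for some $k$ with probability $\min(1,\theta)$. So the capped Simes test at level $a$, applied to these copies, has conditional rejection probability at least $\min(1,ae^{tU-t^2/2})-o(1)$.

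Let $n=2NM$. Half of the coordinates are conditionally independent copies of $Y_{NM,t}$. The other half consist of $N$ further conditionally independent copies of $Y_{N,-t}$, each repeated $M$ times. Then $\lambda_1/n\le1/(2N)+t^2/u_N^2$, which tends to zero as $N\to\infty$.

Let $E_1$ be the event that the first half rejects at level $\alpha/2$. It implies rejection by the full capped test. Fix $a<\alpha/(2-\alpha)$, and let $E_2$ be the event that the $N$ distinct variables of the second half reject at level $a$.

On $E_2$, for some $k$, at least $kM$ of the $p$-values in the second half are at most $v=\min(ka/N,\kappa)$. As $M\to\infty$, the fraction of all $p$-values that are at most $v$ is then at least $v/(2a)+v/2-o_P(1)$. Since $1/(2a)+1/2>1/\alpha$, the event $E_2$ also implies rejection, outside an event of vanishing probability.

The events $E_1$ and $E_2$ are independent given $U$. Let $M\to\infty$, then $N\to\infty$, then $a\uparrow\alpha/(2-\alpha)$. By Fatou's lemma, the lower limit of the size is at least
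$$1-\E\Big\{\Big(1-\frac\alpha2e^{tU-t^2/2}\Big)_+\Big(1-\frac\alpha{2-\alpha}e^{-tU-t^2/2}\Big)_+\Big\}=\alpha+\frac{\alpha^2t^2}{2(2-\alpha)}+o(t^2)$$
as $t\to0$. Here the positive parts matter only when $|U|$ is at least of order $1/t$. A small fixed $t>0$ gives the claim.\qed

\subsection{Proof of Corollary \ref{ct}}

Let $H_0$ be the set of true nulls, which we may assume is nonempty. Suppose its local test does not reject. Then closed testing rejects no subset of $H_0$, so $|S\cap H_0|\le\bar V(S)$ for every $S$. It remains to apply Theorem~\ref{main} or Theorem~\ref{full} to the centered vector $X_{H_0}$. By interlacing, the second eigenvalue of its correlation matrix is at most $\lambda_2$.\qed

\section{Discussion of future work}

Two obstacles separate our results from the exact conjecture. The first is the presence of several strong factors. By Theorem~\ref{full}, this is the only possible source of a relative excess that stays bounded away from zero. It includes every fixed-dimensional problem, since each coordinate can be repeated many times. The second obstacle is the error $\ep\alpha$. The conjectured inequality is an equality for independent groups of identical tests, so removing this error requires finding its sign near all such matrices.

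It would also be valuable to have a practical value of $\kappa$. Finally, Proposition~\ref{one} shows that the worst-case limiting size for weakly dependent one-sided tests is strictly above $\alpha$. What is its exact value?

{\small
\begin{thebibliography}{99}
\bibitem[Anderson(1955)]{anderson} T. W. Anderson. The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities. \emph{Proc. Amer. Math. Soc.}, 6:170--176, 1955.
\bibitem[Benjamini and Yekutieli(2001)]{by} Y. Benjamini and D. Yekutieli. The control of the false discovery rate in multiple testing under dependency. \emph{Ann. Statist.}, 29:1165--1188, 2001.
\bibitem[Clarke and Hall(2009)]{ch} S. Clarke and P. Hall. Robustness of multiple testing procedures against dependence. \emph{Ann. Statist.}, 37:332--358, 2009.
\bibitem[Dobriban(2018)]{fact} E. Dobriban. FACT: Fast closed testing for exchangeable local tests. arXiv:1806.10163, 2018.
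\bibitem[Dobriban(2026)]{dob26} E. Dobriban. The Benjamini--Hochberg procedure can fail to control the FDR for correlated two-sided Gaussian tests. arXiv:2607.12208, 2026.
\bibitem[Ehrhard(1983)]{ehrhard} A. Ehrhard. Sym\'etrisation dans l'espace de Gauss. \emph{Math. Scand.}, 53:281--301, 1983.
\bibitem[Goeman and Solari(2011)]{gs} J. J. Goeman and A. Solari. Multiple testing for exploratory research. \emph{Statist. Sci.}, 26:584--597, 2011.
\bibitem[Hommel(1988)]{hommel} G. Hommel. A stagewise rejective multiple test procedure based on a modified Bonferroni test. \emph{Biometrika}, 75:383--386, 1988.
\bibitem[Lei(2026)]{lei} L. Lei. How much can Gaussian dependence inflate the Benjamini--Hochberg procedure's FDR? arXiv:2607.14812, 2026.
\bibitem[Marcus et~al.(1976)]{marcus} R. Marcus, E. Peritz, and K. R. Gabriel. On closed testing procedures with special reference to ordered analysis of variance. \emph{Biometrika}, 63:655--660, 1976.
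\bibitem[Sarkar(1998)]{sarkar} S. K. Sarkar. Some probability inequalities for ordered MTP$_2$ random variables: a proof of the Simes conjecture. \emph{Ann. Statist.}, 26:494--504, 1998.
\bibitem[Simes(1986)]{simes} R. J. Simes. An improved Bonferroni procedure for multiple tests of significance. \emph{Biometrika}, 73:751--754, 1986.
\bibitem[Tak\'acs(1967)]{takacs} L. Tak\'acs. \emph{Combinatorial Methods in the Theory of Stochastic Processes}. Wiley, 1967.
\bibitem[Wei(2026)]{wei} Z. Wei. Uniform FDR consistency of the Benjamini--Hochberg procedure under Gaussian dependence. arXiv:2611.40273, 2026.
\bibitem[Zhang(2026)]{zhang} X. Zhang. Exact Simes inequalities for two-sided Gaussian tests. arXiv:2611.02513, 2026.
\end{thebibliography}
}
\end{document}
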